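\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Open K-polystability and extremal sections}
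\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's theorem on the open K-polystability of log Calabi-Yau pairs. The main tool is an inequality obtained from a single section that does not vanish on the boundary. It handles the Fano, semi-Fano and rational elliptic cases together.

Four assertions of the original theorem are false as stated. For these we give counterexamples and prove corrected versions. All the other assertions are proved in full, several under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The complement $X^o$ of an anticanonical divisor $D\subset X$ often carries a complete Ricci-flat K\"ahler metric, as in the constructions of Tian-Yau \cite{TY} and Hein \cite{Hein}. Log K-stability of $(X,D)$ does not single out these cases, since every log Calabi-Yau pair is K-semistable \cite{Sun,OS}. Odaka \cite{Od} therefore introduced finer conditions, two of which concern us most.

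\begin{itemize}
\item {\it Weak open K-polystability} asks that degenerations with klt central fiber and zero Donaldson-Futaki invariant be products.
\item {\it Strong open K-polystability} also asks for K-polystability at small cone angles $2\pi\beta$, with polarization $L+\frac c\beta D$.
\end{itemize}

His main theorem \cite[Theorems 1.6 and 3.1]{Od} examines them in eleven situations. The argument given there, the only one we know for the whole theorem, changes method from case to case. It invokes the Hacon-McKernan theorem on rational chain connectedness, a case of the Iitaka conjecture, the log CM line bundle, Arezzo-Pacard gluing, and slope stability of ruled surfaces. None of these is needed below.

\subsection{Results and method}

Here is the smooth case of what we prove.

\begin{Thm}[A special case of Theorem \ref{main}]
Let $X$ be a projective manifold, $D\in|-K_X|$ a reduced normal crossing divisor, and $L$ an ample line bundle. Put $L^o=L|_{X^o}$.
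\begin{enumerate}
\item A smooth $D$ makes $((X,D),L)$ weakly open K-polystable.
\item $(X^o,L^o)$ is strongly open K-polystable in each of the following cases:
\begin{itemize}
\item $D$ is smooth, and $-K_X$ is nef and big;
\item $X^o$ is a semi-abelian variety;
\item $D$ is an $I_\nu$ fiber of a rational elliptic surface.
\end{itemize}
\end{enumerate}
\end{Thm}

We do not prove \cite[Theorem 3.1]{Od} word for word, because {\it its items (7), (8), (10) and one clause of (11) are false}. Each of them conflicts with another item of the same theorem; see Examples \ref{ex7}--\ref{ex11}. Theorem \ref{main} corrects these four assertions and contains all the rest. Our numbering and our corrections refer to the arXiv version of \cite{Od}. We do not discuss the stable reduction results of \cite[\S4]{Od}.

The method is to extract from a test configuration one extremal section that does not vanish identically on $D$. For the weak condition this is Lemma \ref{max}, and for the strong one it is Proposition \ref{key}. What remains is to bound the singularities of the divisor of that section. When $D$ is irreducible and $(X,D)$ is plt, the bound is inversion of adjunction. When $D$ is an elliptic fiber, it is Zariski's lemma.

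We quote no result of \cite{Od}, but we keep several of its ideas: the use of log canonical valuations, the flat compactification of a semi-abelian variety, and the degenerations to toric pairs and to cones. Interpolation in the cone angle comes from \cite{LS}, and the formalism from \cite{BHJ}. For Fano varieties with the anticanonical polarization, small angles were treated through $\alpha$-invariants by Berman \cite{Ber} and Odaka-Sun \cite{OS}. Proposition \ref{key} adapts that idea to a varying polarization. Other criteria for general polarizations are in \cite{Der,AHZ}, and Hattori's adiabatic K-stability \cite{Hat} is the closest work on the elliptic case. Lemma \ref{max} is akin to Liu's maximality property of special valuations in the log Fano setting \cite[Theorem 1.3]{Liu}.

\section{Criteria for the stability conditions}

\subsection{Setup}

We work over $\C$. A {\it triple} $((X,D),L)$ consists of a projective dlt pair of dimension $n$ with $K_X$ $\Q$-Cartier and $K_X+D\sim_\Q0$, and an ample $\Q$-line bundle $L$. We leave aside the compact Calabi-Yau case $D=0$. Put $X^o=X\setminus\lfloor D\rfloor$ and $L^o=L|_{X^o}$. Like \cite{Od}, we also allow an $I_1$ fiber as boundary, although it is dlt only in the analytic sense. This is harmless, as the general arguments of this section need only that $X$ is klt and $(X,D)$ is lc.

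Fix a rational $r$-canonical form $\omega$ with $\dv\omega=-rD$. The log discrepancy of $(X,D)$ is
\[A(\ord_F)=1+\tfrac1r\ord_F\omega\ge0.\]
We extend $A$ homogeneously to all divisorial valuations $v$, and by zero to the trivial one. For nontrivial $v$ we have $A_X(v)=A(v)+v(D)>0$, because $X$ is klt.

Test configurations $(\X,\LL)\to\A^1_t$ are normal and relatively ample. Intersection numbers are computed on the usual compactification over $\PP^1$. Let $\D$ be the closure of $D\times\Gm$ and write $\X_0=\sum b_iF_i$. Each valuation $v_i=b_i^{-1}\ord_{F_i}|_{\C(X)}$ is divisorial or trivial, and over $\A^1$
\begin{equation}\label{can}
\tfrac1r\dv(\omega\wedge dt^{r})=-\D+\sum_i\bigl(b_iA(v_i)+b_i-1\bigr)F_i;
\end{equation}
see \cite[\S4, especially Proposition 4.11]{BHJ}.

Let $\mathcal W$ be the normalized graph of $\X\dashrightarrow X\times\PP^1$. We omit pullbacks to $\mathcal W$ from the notation. After twisting $\LL$ by a rational multiple of $\X_0$, we have $\LL=L-Z$ on $\mathcal W$, with $Z$ exceptional over $X\times\PP^1$. The negativity lemma gives $Z\ge0$. Let $b_i\zeta_i$ be the coefficient of $F_i$ in $Z$.

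Throughout, $m$ is sufficiently large and divisible. Over $\A^1$ the bundle $m\LL$ is generated by its eigensections. By normality these are the
\begin{equation}\label{sec}
t^js,\qquad s\in H^0(X,mL),\quad j+v_i(s)\ge m\zeta_i\ \text{ for all } i.
\end{equation}

Put $V=L^n$, and write $\langle x_i\rangle=V^{-1}\sum_i b_i(F_i\cdot\LL^n)\,x_i$ for the weighted average of numbers $x_i$. Set
\[
\mu=\frac{nD\cdot L^{n-1}}{V},\qquad
J=-\frac{\LL^{n+1}}{(n+1)V},\qquad
e=-\frac{\D\cdot\LL^n}{nD\cdot L^{n-1}}.
\]
Then $\langle\zeta_i\rangle$ and $J$ are the functionals $I^{\rm NA}$ and $J^{\rm NA}$ of \cite{BHJ}. By \cite[Proposition 7.8 and Theorem 7.9]{BHJ},
\begin{equation}\label{IJ}
\langle\zeta_i\rangle\ge\bigl(1+\tfrac1n\bigr)J,\qquad\text{and $J>0$ unless $\X$ is trivial.}
\end{equation}
Up to a positive factor, the log Donaldson-Futaki invariant \cite{Don,OS} for the boundary $(1-\beta)D$ is
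\[\DF_\beta=V^{-1}\bigl(K_{\X/\PP^1}+(1-\beta)\D\bigr)\cdot\LL^n-\beta\mu J.\]
So \eqref{can} gives
\begin{equation}\label{DF}
\DF_0=\bigl\langle A(v_i)+1-b_i^{-1}\bigr\rangle\ge0,\qquad
\DF_\beta=\DF_0+\beta\mu(e-J).
\end{equation}

A configuration is of {\it plt type} if $(\X,\X_0)$ is plt; then $\X_0$ is a klt variety. It is a {\it product} if it comes from a one-parameter subgroup of $\Aut(X,D)$.

\begin{Def}[{after \cite[Definitions 2.3, 2.11, 2.13]{Od}}]\label{def}
\leavevmode
\begin{enumerate}
\item A triple is {\it weakly open K-polystable}, or {\it weakly polystable} for short, if every plt type configuration with $\DF_0=0$ is a product.
\item Let $D$ be reduced and nef. A weakly polystable triple is {\it strongly stabilizing} if there is $c>0$ with the following property. For all small rational $\beta>0$, every configuration for $L+\frac c\beta D$ has $\DF_\beta\ge0$, with equality only for products. The triple is {\it stabilizing} if this holds for configurations of plt type.
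\item $(X^o,L^o)$ is {\it strongly open K-polystable} if it has a strongly stabilizing compactification.
\end{enumerate}
\end{Def}

We include weak polystability in (2) to account for the value $\beta=0$ in \cite[Definition 2.11]{Od}. We attach it to the triple because it is not determined by $(X^o,L^o)$; see Example \ref{ex8}.

\subsection{The weak condition}

Suppose $\X_0$ is integral. Its valuation $v$ is then $\Z$-valued, and $\DF_0=A(v)$. By \eqref{sec}, $v$ determines the section ring of $\LL$ up to a shift of weights, so it determines $\X$. The product configurations have the valuations
\[v_\rho(f)=\ord_{t=0}f(\rho(t)x)\qquad(x\in X\text{ general}),\]
where $\rho\colon\Gm\to\Aut(X,D)$. Hence {\it $\X$ is a product as soon as $v=v_\rho$ for some $\rho$.}

\begin{Lem}[Maximal sections]\label{max}
Let $\X$ be of plt type, with $\DF_0=0$ and $v$ nontrivial. If $s$ maximizes $v$ on $H^0(X,mL)\setminus\{0\}$, then $s$ does not vanish identically on $\operatorname{Supp}D$.
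\end{Lem}

\begin{proof}
For $s'\ne0$, let $\tilde s'=t^{m\zeta-v(s')}s'$, where $\zeta=\zeta_1$. These sections generate $m\LL$, and none of them vanishes identically on $Y=\X_0$. Give $t$ weight one. Then $(\tilde s'/\tilde s)|_Y$ is an eigenfunction of weight $v(s)-v(s')\ge0$, and this weight is positive for some $s'$.

Let $z\in\C(Y)$ be an eigenfunction of least positive weight. Then $\C(Y)=K(z)$, where $K$ is the field of invariants. Let $u$ be the $z$-adic valuation of $K(z)$. It is nonnegative on eigenfunctions of nonnegative weight, so $u(\tilde s'/\tilde s)\ge0$ for all $s'$. Thus $\tilde s$ generates $m\LL$ at the center $y\in Y$ of $u$.

By \eqref{can}, the residue of $\omega\wedge(dt/t)^r$ along $Y$ is a nonzero $r$-canonical form, regular outside $\D$. It is invariant, so it equals $\eta\wedge(dz/z)^r$ with $\eta$ defined over $K$. It therefore has a pole of order $r$ at $u$. Since $Y$ is klt, this forces $y\in\operatorname{Supp}\D$. Hence $\tilde s$ does not vanish identically on $\operatorname{Supp}\D$.
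\end{proof}

A disconnected boundary is known to give a birational $\PP^1$-fibration \cite[\S4.4]{Kol}. We need a regular group action instead. It comes from the classical device of turning an $(n-1)$-form into a vector field.

\begin{Lem}[Two ends]\label{two}
If $D$ is reduced and disconnected, then $X$ has a faithful $\Gm$-action fixing $D$ pointwise.
\end{Lem}

\begin{proof}
Let $Y\to X$ be the cyclic cover defined by the torsion class $K_X+D$. It is \'etale in codimension one, so $Y$ is klt and has rational singularities \cite[5.20, 5.22]{KM}. There is an $n$-form $\theta$ on $Y$ with divisor $-D_Y$, where $D_Y$ is the preimage of $D$. The Galois group acts on $\theta$ by a character $\chi$.

A nonconstant locally constant function on $D$ gives a nonzero invariant class in $H^1(Y,\OO(-D_Y))$. Multiplying by $\theta$, we see that $\chi$ occurs in $H^1(Y,K_Y)=H^{n,1}(\tilde Y)$, where $\tilde Y$ is an equivariant resolution. By Serre duality and complex conjugation, $\chi$ occurs in $H^{n-1,0}(\tilde Y)$. Let $\eta\neq0$ be such a form.

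The equation $\iota_\xi\theta=\eta$ defines an invariant vector field $\xi$ on $Y_{\rm reg}$ that vanishes along $D_Y$. It descends to $X$ in codimension one, and by normality it extends to a derivation $\OO_X\to\OO_X(-D)$. So the automorphisms of $X$ that fix $D$ pointwise form a group of positive dimension. Its identity component has a fixed point, hence is linear, hence contains $\Gm$ or $\mathbb G_a$.

A $\mathbb G_a$-action would preserve $\omega$, since $\mathbb G_a$ has no characters. Birationally it is translation in one coordinate $z$, so $\omega=\eta'\wedge dz^r$ with $\eta'$ defined over the field of invariants. Then $A(\ord_{z=\infty})=-1$, which is impossible.
\end{proof}

\subsection{The strong condition}

In this subsection $D$ is reduced and nef. Call an effective $\Q$-divisor {\it admissible} if its support omits at least one component of $D$.

\begin{Prop}[Key inequality]\label{key}
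Let $a,b\ge0$. Suppose that
\[v(\Gamma)\le aA(v)+b\,v(D)\]
for every admissible $\Gamma\sim_\Q L$ and every divisorial valuation $v$. Then for every test configuration and every $\beta\geq 0$,
\[\DF_\beta\ \ge\ (1-\beta\mu a)\DF_0+\beta\mu\Bigl(\frac{1+1/n}{1+b\mu}-1\Bigr)J.\]
\end{Prop}

\begin{proof}
On $\mathcal W$ we have $L^n-\LL^n=Z\cdot\Theta$, where $\Theta=\sum_{p=0}^{n-1}\LL^p\cdot L^{n-1-p}$ is a sum of products of relatively nef classes. We intersect this identity first with the pullback of $D$, and then with the strict transform $\D'\subset\mathcal W$ of $\D$. Both have zero intersection with $L^n$.

The pullback is nef, so $D\cdot\LL^n=-D\cdot Z\cdot\Theta\le0$. Its pushforward to $\X$ is $\D+\sum b_iv_i(D)F_i$. Therefore
\begin{equation}\label{vD}
\langle v_i(D)\rangle\le\mu e.
\end{equation}

Among the eigensections $t^js$ of $m\LL$ with $s|_D\ne0$, choose one with $j$ minimal. The eigensections generate $mL-mZ$, and on $\D'$ each of them is zero or divisible by $t^j$. Hence $mZ|_{\D'}\ge j\D'_0$, where $\D'_0$ is the fiber over $t=0$. This gives
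\[-\D\cdot\LL^n=\D'\cdot Z\cdot\Theta\ge\frac jm\,\D'_0\cdot\Theta=\frac jm\,nD\cdot L^{n-1},\]
that is, $j/m\le e$.

The divisor $\Gamma=\frac1m\dv s$ is admissible. By \eqref{sec} and the hypothesis,
\[\zeta_i\le e+v_i(\Gamma)\le e+aA(v_i)+b\,v_i(D).\]
Averaging, and using \eqref{IJ}, \eqref{DF} and \eqref{vD}, we obtain
\[\bigl(1+\tfrac1n\bigr)J\le(1+b\mu)\,e+a\DF_0.\]
So $e\ge\frac{1+1/n}{1+b\mu}J-a\DF_0$. Substitute this in \eqref{DF}.
\end{proof}

\begin{Cor}\label{crit}
Put $L_k=L+kD$. Suppose there is $C\ge1$ such that
\begin{equation}\label{star}
v(\Gamma)\le CkA(v)+Cv(D)
\end{equation}
for all rational $k\ge1$, all admissible $\Gamma\sim_\Q L_k$ and all divisorial $v$. Let $k>n^2C$. Then $((X,D),L_k)$ is weakly polystable, and each of its nontrivial test configurations has $\DF_\beta>0$ for $0<\beta\le1/(nC)$.
\end{Cor}

\begin{proof}
We have $L_k^n\ge kD\cdot L_k^{n-1}$, so $\mu\le n/k$ for the polarization $L_k$. With $a=Ck$ and $b=C$ we get $\beta\mu a\le1$ and $b\mu<1/n$. The second claim now follows from Proposition \ref{key} and \eqref{IJ}.

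Suppose a plt type configuration has $\DF_0=A(v)=0$ with $v$ nontrivial. Then $v(D)>0$. Take $s\in H^0(X,mL_k)$ as in Lemma \ref{max}, so that $\Gamma=\frac1m\dv s$ is admissible. Since $|mL|\neq\emptyset$, maximality gives $v(\Gamma)\ge kv(D)$. This contradicts \eqref{star}.
\end{proof}

Pairs with a torus action need a separate argument. It is the only place where canonical metrics are used.

\begin{Lem}[Flat bundles]\label{flat}
Let $B$ be a projective manifold with $K_B\equiv0$, possibly a point, and let $N_1,\dots,N_\ell$ be numerically trivial line bundles on it. Let
\[\pi\colon X=\PP(\OO\oplus N_1\oplus\dots\oplus N_\ell)\to B,\]
and let $D$ be the sum of the coordinate hyperplanes. Then $((X,D),L)$ is strongly stabilizing for every ample $L$.
\end{Lem}

\begin{proof}
The pair is simple normal crossing. So a $\Z$-valued divisorial $v$ with $A(v)=0$ is monomial, with integer weights, along a stratum of $D$. Such a $v$ equals $v_\rho$ for some $\rho$ in the torus acting on the fibers. This proves weak polystability for every polarization.

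The $N_j$ are unitary flat. The fiberwise Fubini-Study form therefore defines a closed semipositive form on $X$, and a positive multiple of it represents $c_1(D)$. In particular $D$ is nef. Any ample class has the form $qD+\pi^*M$. Restriction to a fiber and to a coordinate section shows that $q>0$ and that $M$ is ample. By \cite{Yau}, $c_1(M)$ contains a Ricci-flat metric. So our class contains a metric which is locally a product of a Fubini-Study metric and a Ricci-flat one.

This metric has constant scalar curvature. By \cite[Theorem 1.6]{BDL}, it follows that $\DF_1\ge0$, with equality only if $\X\simeq X\times\A^1$. For $0<\beta<1$ we get
\[\DF_\beta=(1-\beta)\DF_0+\beta\DF_1\ge0.\]
In case of equality, $\X$ is of plt type and $\DF_0=0$, so it is a product.
\end{proof}

\section{Testing the examples}

The items below are numbered as in \cite[Theorem 3.1]{Od}. A dagger marks those that had to be corrected.

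\begin{Thm}\label{main}
Let $((X,D),L)$ be a triple of dimension $n$.
\begin{enumerate}
\item[(1)] The triple is weakly polystable when $D$ is a smooth Cartier divisor.

\item[(2)] The same holds whenever $(X,D)$ is plt and $D$ is reduced.

\item[(3)] In case {\rm(2)}, the triple is strongly stabilizing if $-K_X$ is ample.

\item[(4)] In case {\rm(2)}, it is also strongly stabilizing if $-K_X$ is nef and big, as on a semi-Fano manifold, or if $D$ is nef and irreducible.

\item[(5)] $(X^o,L^o)$ is strongly open K-polystable when $X^o$ is a torus.

\item[(6)] The same holds when $X^o$ is a semi-abelian variety.

\item[(7)$^\dagger$] Let $G\subset\Aut^0(X)$ be reductive. Then $rD\in|-rK_X|$ is GIT semistable for $G$. It is GIT polystable if the triple is weakly polystable and $G$ contains every one-parameter subgroup of $\Aut(X,D)$. The last condition holds for $G=\Aut^0(X)$.

\item[(8)$^\dagger$] Let $(X,D)$ be a cluster log surface, that is, the result of $h\ge1$ successive blow-ups of a smooth toric surface pair at smooth points of the boundary, with $D$ the strict transform. Then weak polystability fails for all $L$ in a nonempty open subcone of the ample cone.

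\item[(9)] Let $D$ be an $I_\nu$ fiber, $\nu\ge1$, of a rational elliptic surface $X$. Then $((X,D),L+kD)$ is strongly stabilizing for $k\gg0$. Hence $(X^o,L^o)$ is strongly open K-polystable for every $L$.

\item[(10)$^\dagger$] Let the triple be weakly polystable, and let $S$ be an ample component of $\lfloor D\rfloor$ with $L|_{X\setminus S}\sim_\Q0$. Assume that $D-S\sim_\Q qS$ with $q>0$, which is automatic if $X$ has Picard number one and $D\ne S$. Then $(X,D)|_{X\setminus S}$ is the affine cone over the dlt log Calabi-Yau pair $(S,\Diff_S(D-S))$, polarized by $N_{S/X}$.

\item[(11)$^\dagger$] Let $\lfloor D\rfloor=D_1\sqcup D_2$ be Cartier. Let $f\colon X\to X'$ be a birational morphism to a $\PP^1$-bundle $\pi\colon X'\to B$ over a normal projective variety, which maps $D_1,D_2$ onto two sections $D'_1,D'_2$.
\begin{enumerate}
\item[(a)] We have $X'=\PP_B(\OO\oplus N)$ for a line bundle $N$, and the $D'_i$ are the natural sections. Adjunction from $(X',f_*D)$ induces the same klt log Calabi-Yau pair $(B,D_B)$ on both.
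\item[(b)] Let $B$ be smooth with $K_B\equiv0$, for instance an elliptic curve. Then the triple is stabilizing if and only if $f$ is an isomorphism and $N\equiv0$.
\end{enumerate}
\end{enumerate}
\end{Thm}

\begin{Rem}[Comparison with the original]
Items (2), (3), (4) and (9) are stronger than in \cite{Od}. In particular, (2) needs no condition on the singularities of $D$ or on the different, and (9) holds for every $L^o$. Item (11a) needs no stability, and (11b) holds in every dimension.

On the other hand, \cite{Od} asserts (7) for every reductive $G$, (8) for every $L$, and (10) with no condition on $D-S$. In (11) it asserts that weak polystability makes $f$ an isomorphism. These four claims are refuted after the proof. The version of (7) stated in \cite[Theorem 1.6]{Od} is true and is contained in ours.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main}]
We go through the items in groups.

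\medskip
{\it Proof of (1) and (2).}
Item (1) is a case of (2). Take a plt type configuration with $A(v)=0$ and $v$ nontrivial. Since $(X,D)$ is plt, the components of $D$ are disjoint, and $v=p\ord_S$ for a component $S$ and an integer $p>0$. A section that maximizes $v$ vanishes on $S$, so $D\ne S$ by Lemma \ref{max}.

Thus $D$ is disconnected, and Lemma \ref{two} gives a faithful action $\rho$ fixing $S$ pointwise. In suitable coordinates at a general point of $S$, it reads $(t^{\pm1}x_1,x_2,\dots,x_n)$. Hence $v=v_{\rho^{\pm p}}$, and the configuration is a product.

\medskip
{\it Proof of (3), (4) and (9).}
If $n=1$, then $(X,D)=(\PP^1,0+\infty)$ and Lemma \ref{flat} applies. If $n\ge2$, a nef and big divisor is connected, so $D$ is irreducible in (3) and (4). By (2) and Corollary \ref{crit}, it is enough to prove \eqref{star}.

We use the positivity of the $\alpha$-invariant \cite[Theorem 9.14]{BHJ}: for a projective klt pair $(W,\Delta)$ and an ample $H$, there is $\alpha>0$ such that $(W,\Delta+\alpha E)$ is klt for all effective $E\sim_\Q H$.

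Let $\Gamma\sim_\Q L_k$ be admissible. After adding a general effective divisor in the class $(1-\frac1k)L$, the divisor $\frac1k\Gamma$ lies in the fixed ample class $L+D$. So $(X,\frac\alpha k\Gamma)$ is klt for some $\alpha>0$ independent of $k$ and $\Gamma$. This proves \eqref{star} for all $v$ whose center is not contained in $D$.

In (3) and (4), apply the same argument to the klt pair $(D,\Diff_D(0))$. After decreasing $\alpha$, the pair $(D,\Diff_D(0)+\frac\alpha k\Gamma|_D)$ is klt. By inversion of adjunction \cite[Theorem 4.9]{Kol}, $(X,D+\frac\alpha k\Gamma)$ is plt near $D$. Hence $v(\Gamma)\le\frac k\alpha A(v)$ for every $v$.

In (9), let $D_j$ be the components of $D$ and put $d=L\cdot D$. Write $\Gamma=P+\Gamma'$, where $P$ is supported on $D$ and $\Gamma'$ contains no $D_j$. Since $D\cdot D_j=0$, we have
\[\Gamma'\cdot D=d,\qquad |P\cdot D_j|=|L\cdot D_j-\Gamma'\cdot D_j|\le d.\]
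The support of $P$ is a proper part of the fiber, so its intersection matrix is negative definite by Zariski's lemma. The coefficients of $P$ are therefore bounded independently of $k$ and $\Gamma$. Also $\mult_x\Gamma'\le d$ for $x\in D$. So $\mult_x\Gamma\le C$ for all $x\in D$, with $C$ independent of $k$ and $\Gamma$. On a smooth variety, a $\Q$-divisor of multiplicity less than one at a point is klt near it \cite[Proposition 9.5.13]{Laz}. Hence, for $v$ centered in $D$,
\[v(\Gamma)\le CA_X(v)=CA(v)+Cv(D).\]

\medskip
{\it Proof of (5) and (6).}
A semi-abelian variety is a $\Gm^\ell$-torsor $\pi\colon X^o\to B$ over an abelian variety, given by $N_1,\dots,N_\ell\in\operatorname{Pic}^0(B)$. So it is the open part of a pair $(\bar X,\bar D)$ as in Lemma \ref{flat}. Its invariant volume form has at most simple poles on any compactification, so $D$ has no fractional part. The group $\operatorname{Pic}(\bar X)$ is generated by $\operatorname{Pic}(B)$ and a component of $\bar D$. Hence $L^o=\pi^*M$ for some $M$. It suffices to show that $M$ is ample, for then $\pi^*M+\bar D$ is an ample extension of $L^o$.

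Writing $N_u=\sum u_jN_j$, we have
\[H^0(X^o,mL^o)=\bigoplus_{u\in\Z^\ell}H^0(B,mM+N_u).\]
So $mM$ is numerically equivalent to an effective divisor. If $M$ is not ample, it is therefore numerically trivial on an abelian subvariety $B'\ne0$ \cite[\S6]{Mum}. By the same formula over $B'$, the section ring of $L^o|_{\pi^{-1}B'}$ is a $\Z^{\ell+1}$-graded domain whose pieces have dimension at most one. Its transcendence degree is at most $\ell+1$. But ampleness of $L^o$ requires it to be $\ell+\dim B'+1$.

\medskip
{\it Proof of (7).}
Let $\sigma=\omega^{-1}\in H^0(X,-rK_X)$. By the Hilbert-Mumford criterion \cite[Theorem 1.4]{Kem}, there is $\lambda\colon\Gm\to G$ such that $\sigma_0=\lim_{t\to0}\lambda(t)\sigma$ exists and has closed orbit.

Make $\X=X\times\A^1$ a test configuration through the trivialization $(x,t)\mapsto(\lambda(t)x,t)$. It is of plt type. The regular section $(\lambda(t)\sigma)_t$ of $-rK_{\X/\A^1}$ is inverse to $\omega\wedge dt^r$. By \eqref{can}, its order along $\X_0$ is $-rA(v)\le0$. Hence $A(v)=0$ and $\sigma_0\ne0$. This proves semistability.

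If the triple is weakly polystable, $\X$ is a product. This means that $g(t)=\lambda(t)\rho(t)^{-1}$ extends over $t=0$ for some $\rho\colon\Gm\to\Aut(X,D)$. By assumption $\rho$ lies in $G$, so $g(0)\in G$. As $\rho$ preserves the line $\C\sigma$, the vector $\sigma_0$ is a nonzero multiple of $g(0)\sigma$. So the orbit of $\sigma$ is closed.

\medskip
{\it Proof of (8).}
Only finitely many toric surfaces arise from the initial one by at most $h$ blow-ups of torus fixed points. Choose a one-parameter subgroup $\lambda$ of the torus with isolated fixed points on all of them, and start from its product configuration.

For each of the $h$ centers in turn, blow up the closure of its orbit. This closure is a section over $\A^1$. It meets the toric central fiber at a fixed point of $\lambda$, hence at a node of the boundary. So the family stays smooth and its central fiber stays toric. The new $\D$ is the pullback of the old one minus the exceptional divisor, so it again cuts out the toric boundary.

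We end with a smooth degeneration $\X$ of $(X,D)$. Its valuation is still $v_\lambda$, and the blow-ups of the surface pair are crepant, so $A(v_\lambda)=0$. It is not a product, because the central boundary has $h$ more components than $D$. Finally, $\operatorname{Pic}(\X)$ restricts isomorphically to each fiber, and its elements are linearizable. Those that are ample on $\X_0$ are relatively ample. They give the required open cone.

\medskip
{\it Proof of (10).}
The class $L$ is a positive multiple of $S$. Let $R=\bigoplus_{p\ge0}H^0(X,pS)$, and let $s\in R_1$ define $S$. Put $w=s/t$ and $\X=\operatorname{Proj}R[t,w]$, with $t$ in degree zero. We have $R[t,w]/(t)=(R/s)[w]$, which is a domain. So $\X$ is a normal test configuration with integral central fiber. Its valuation is $\ord_S$, whence $\DF_0=0$.

We check that $\X$ is of plt type. For a general $g\in R_m$, put $Q=\frac qm\dv g$. Then $(X,S+Q)$ is a plt log Calabi-Yau pair. The closures $\mathcal S=\{w=0\}$ and $\mathcal Q=\frac qm\{g=0\}$ are $\Q$-Cartier. By \eqref{can} for this pair, $(\X,\mathcal S+\mathcal Q+\X_0)$ is crepant to $(X,S+Q)\times(\A^1,0)$. So it is lc, and its lc places $u$ are monomial in $t$ and a local equation of $S$. If $u$ is also an lc place of $(\X,\X_0)$, its center is not contained in $\mathcal S\cup\mathcal Q$. Therefore
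\[0=u(g/w^m)=u(t^mg/s^m)=m\bigl(u(t)-u(S)\bigr).\]
The two weights of $u$ agree, which means that $u=\ord_{\X_0}$. Thus $(\X,\X_0)$ is plt.

By weak polystability, $\X$ is a product. So $X\setminus S\simeq\operatorname{Spec}R/s$, and the grading action preserves $D$. Since $(p-1)S-K_X\sim_\Q(p+q)S$ is ample, Kawamata-Viehweg vanishing gives $H^1(X,\OO((p-1)S))=0$ for $p\ge0$. Hence
\[R/s=\bigoplus_{p\ge0}H^0\bigl(S,\OO(pS)/\OO((p-1)S)\bigr).\]
This is the section ring of $N_{S/X}$, understood in the orbifold sense if $S$ is not Cartier. The invariant divisor $D-S$ is the cone over its trace on $S$, and $(S,\Diff_S(D-S))$ is a dlt log Calabi-Yau pair by adjunction.

\medskip
{\it Proof of (11).}
(a) The pairs $(X,D)$ and $(X',f_*D)$ are defined by the same form $\omega$, so they are crepant. By the connectedness theorem \cite[Theorem 5.48]{KM}, each fiber of $f$ meets $\lfloor D\rfloor$ in a connected set. So $D'_1\cap D'_2=\emptyset$, and these two sections split the bundle.

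Now $K_{X'}+D'_1+D'_2\sim\pi^*K_B$. The rest of $f_*D$ has degree zero on a general fiber, so it equals $\pi^*D_B$ for some $D_B$, and $K_B+D_B\sim_\Q0$. The pair $(X',f_*D)$ is klt on the complement of the two sections, which is smooth and surjective over $B$. Hence $(B,D_B)$ is klt.

(b) Here $D_B=0$. So $(X',f_*D)$ has integral discrepancies, and $D=D_1+D_2$. The ``if'' part is Lemma \ref{flat}.

Conversely, let the triple be stabilizing; we may assume $n\ge2$. Then $D$ is nef. Since $D_1$ and $D_2$ are disjoint, each is nef and $D_1\cdot D_2=0$. By the Hodge index theorem they are numerically proportional. Both have degree one on a general fiber, so $D_1\equiv D_2$. The negativity lemma now gives
\[D_1-D_2=f^*(D'_1-D'_2).\]
It follows that $N\equiv0$. It also follows that $D_i=f^*D'_i$, because the $D'_i$ are disjoint. Hence $K_X=f^*K_{X'}$. As $X'$ is smooth, $f$ has no exceptional divisor and is an isomorphism.
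\end{proof}

We close with the four counterexamples.

\begin{Ex}[Item (7)]\label{ex7}
Let $X=\PP^1$ and $D=\{x^2-xy=0\}$, and let $G$ be the diagonal torus. The triple is weakly polystable by (1). The orbit closure of $x^2-xy$ contains the fixed vector $-xy$, so $D$ is not polystable for $G$.
\end{Ex}

\begin{Ex}[Item (8)]\label{ex8}
Blow up the nine points $xyz=x^3+y^3+z^3=0$ of $\PP^2$, and let $D$ be the strict transform of the triangle $xyz=0$. This is a cluster log surface. It is also a rational elliptic surface with $I_3$ fiber $D$. By (9), it is weakly polystable for $L+kD$ when $k\gg0$. So (8) cannot hold for every polarization.

Now take $L$ in the cone given by (8). Then $L$ and $L+kD$ agree on $X^o$, but only the second is weakly polystable. Thus the independence of the compactification claimed in \cite[Proposition 2.8]{Od} fails as well. For affine $X^o$ and log Fano polarizations, an independence theorem is proved in \cite[Theorem 1.1]{Liu}.
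\end{Ex}

\begin{Ex}[Item (10)]\label{ex10}
Let $X=\PP^2$, let $D=S$ be a smooth cubic, and let $L=\OO(3)$. By (1), all hypotheses of (10) hold except the one on $D-S$. But $X\setminus S$ is smooth, whereas a cone over an elliptic curve is singular.

The added hypothesis is in fact necessary. A normal affine cone has trivial Picard group, so the conclusion of (10) forces $D-S\sim_\Q qS$ for some $q\ge0$. If $q=0$, then $K_S+\Diff_S(0)\sim_\Q0$, and the vertex would be a non-klt point of $X$ (cf.\ \cite[\S3.1]{Kol}).
\end{Ex}

\begin{Ex}[Item (11)]\label{ex11}
Let $B$ be an elliptic curve, and let $f\colon X\to B\times\PP^1$ be the blow-up of a point of $B\times\{0\}$. Let $D$ be the strict transform of $B\times\{0,\infty\}$. By (1), the triple is weakly polystable for every $L$, although $f$ is not an isomorphism.
\end{Ex}

\end{document}
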